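\documentclass[prd,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Accelerating expansion without symmetry in modified symmetric teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether cosmic acceleration can come from geometry alone is a central question for $f(Q)$ gravity. The linear model is General Relativity with a cosmological constant. A fixed nonlinear model is known to allow a free expansion history, but this has been shown only for an exactly flat FLRW metric. In this article we remove all symmetry assumptions on the metric. We show that solutions whose level sets of $Q$ are spacelike affine hyperplanes generically obey scalar-tensor field equations containing a free function that is absent from the $f(Q)$ action. Conversely, for every nonlinear $f$ and every choice of that function, we construct a flat torsion-free connection that turns analytic scalar-tensor solutions into exact $f(Q)$ solutions. For a family of quintom theories the construction works on arbitrarily large compact comoving regions. For a second family, which includes Horndeski theories, it works locally under an explicit nondegeneracy condition. We obtain accelerating universes with any spatial curvature and with freely chosen small inhomogeneities, and local McVittie solutions with evolving $Q$. We also prove that in every nonlinear model there are inhomogeneous solutions whose past does not determine the future metric.
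\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Supernova observations show that the expansion of the universe is accelerating \cite{SN}. One way to account for this without a dark energy fluid is to modify the gravitational action. In $f(Q)$ gravity \cite{BHK} the connection has neither curvature nor torsion, and the Lagrangian is a function $F(Q)=-Q+f(Q)$ of the non-metricity scalar.

Solanki, De, Mandal and Sahoo \cite{SDMS} fitted the model $f=\alpha Q+\beta$ on a flat FLRW background and found late-time acceleration with a quintessence-like equation of state. That model is General Relativity with Newton's constant divided by $1-\alpha$ and with $\Lambda=\beta/[2(\alpha-1)]$. Its best fit is flat $\Lambda$CDM with $\Omega_\Lambda\simeq0.76$. The reported value $w_0\simeq-0.75$ arises because the dark energy density defined there, $(\alpha\rho-\beta/2)/(1-\alpha)$, includes a dust term. A true departure from $\Lambda$CDM needs a nonlinear $f$ and a varying $Q$.

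Such solutions have been studied extensively in homogeneous settings. There are three flat FLRW branches of symmetric connections \cite{branches}, on which $f$ can be reconstructed from a chosen history \cite{recon}. Basilakos, Paliathanasis and Saridakis \cite{BPS} showed that the minisuperspace Lagrangian of the second branch has quintom form. The closest result to ours is due to Berrabah \cite{Ber}. Using affine coordinates $(T(t),S(t)\mathbf x+\mathbf v(t))$, he showed that one fixed nonlinear $f$ reproduces any flat FLRW history as long as $f_{QQ}\dot Q\ne0$, so that the homogeneous evolution is not unique. He left open spatial curvature, perturbations and other spacetimes. Homogeneous examples of non-unique evolution were found earlier in $f(T)$ gravity \cite{fT}. Inhomogeneous $f(Q)$ cosmology is harder to reach, because linear perturbations of the symmetric branches are strongly coupled or contain a ghost \cite{ghost}.

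We treat the inhomogeneous problem exactly. Our main result is that each nonlinear $f(Q)$ theory contains infinitely many scalar-tensor dark energy theories, at the level of their full nonlinear field equations and with no Killing vector assumed.

The plan is as follows. Section \ref{sec2} isolates the way in which the connection enters the field equations. Section \ref{sec3} derives the scalar-tensor theories and states the main theorem, and Section \ref{sec4} completes its proof. Section \ref{sec5} gives the cosmological consequences. Section \ref{sec6} summarizes the results and their limits.

\section{Basic Formulation of $F(Q)$ Gravity}\label{sec2}

We use the conventions of \cite{SDMS}, with signature $(-+++)$ and action
\begin{equation}
S=\frac12\int F(Q)\sqrt{-g}\,d^4x+S_m ,
\end{equation}
where $S_m$ does not depend on the connection. The flat torsion-free connection is $\nabla$. The Levi-Civita connection is $D$, with Ricci tensor $R_{\mu\nu}$ and $\Box=D^\mu D_\mu$. If $L^\lambda{}_{\mu\nu}$ denotes the coefficients of $\nabla$ minus those of $D$, then
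\begin{equation}\label{QLL}
Q=g^{\mu\nu}\left(L^\alpha{}_{\beta\alpha}L^\beta{}_{\mu\nu}-L^\alpha{}_{\beta\mu}L^\beta{}_{\nu\alpha}\right).
\end{equation}

By a \emph{nonlinear model} we mean a real analytic $F$, restricted to an open interval on which $F_Q<0$ and $F_{QQ}\neq0$. As usual \cite{Jarv}, we introduce
\begin{equation}\label{leg}
\phi=-F_Q,\qquad U(\phi)=\tfrac12(QF_Q-F),\qquad\text{so that}\qquad Q=-2U'(\phi).
\end{equation}
The field $\phi$ is always understood to lie in the range of $-F_Q$. We write $\phi_\mu=\partial_\mu\phi$ and $X=\phi_\mu\phi^\mu$.

Let $Q_\alpha$ and $\tilde Q_\alpha$ be the two traces of $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$. We use three standard facts \cite{review}. First, $Q=-R-D_\alpha(Q^\alpha-\tilde Q^\alpha)$. Second, the metric field equation is
\begin{equation}\label{feq}
\phi G_{\mu\nu}+Ug_{\mu\nu}-\phi_\lambda L^\lambda{}_{\mu\nu}-\tfrac12\phi_{(\mu}Q_{\nu)}+\tfrac12g_{\mu\nu}\phi_\lambda(Q^\lambda-\tilde Q^\lambda)=T_{\mu\nu}.
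\end{equation}
Third, the connection field equation follows from \eqref{feq} and $D^\mu T_{\mu\nu}=0$.

Locally $\nabla$ is specified by four affine coordinates $\xi^a$, which satisfy $\nabla_\mu\nabla_\nu\xi^a=0$. Any four functions with nonzero Jacobian define such a connection. Introduce the scalar $\sigma$ by
\begin{equation}
e^{\sigma}\sqrt{-g}=\left|\det(\partial\xi/\partial x)\right| .
\end{equation}
Then $L^\alpha{}_{\mu\alpha}=\sigma_\mu=-\frac12Q_\mu$ and $Q^\lambda-\tilde Q^\lambda=g^{\mu\nu}L^\lambda{}_{\mu\nu}-\sigma^\lambda$. For any function $u$ we have $u_\lambda L^\lambda{}_{\mu\nu}=D_\mu D_\nu u-\nabla_\mu\nabla_\nu u$. Taking $u=\xi^a$ gives
\begin{equation}\label{Qdiv}
Q=-R+\Box\sigma-e^{\sigma}\frac{\partial}{\partial\xi^a}\left(e^{-\sigma}\Box\xi^a\right).
\end{equation}
Taking $u=\phi$ and reversing the trace of \eqref{feq} gives the equivalent equation
\begin{equation}\label{master}
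\phi R_{\mu\nu}-D_\mu D_\nu\phi+W_{\mu\nu}=\bar T_{\mu\nu}+Ug_{\mu\nu},\qquad
W_{\mu\nu}=\nabla_\mu\nabla_\nu\phi+\phi_{(\mu}\sigma_{\nu)},
\end{equation}
where $\bar T_{\mu\nu}=T_{\mu\nu}-\frac12Tg_{\mu\nu}$. Thus the connection enters only through $W_{\mu\nu}$ and the condition $Q=-2U'(\phi)$.

\section{Inhomogeneous Universe in $F(Q)$ Cosmology}\label{sec3}

Suppose that $d\phi$ is timelike. We say that a solution has \emph{affine leaves} if the level sets of $\phi$, which are those of $Q$, are pieces of hyperplanes in the coordinates $\xi^a$. The coincident-gauge cosmologies, the second FLRW branch and the frames of \cite{Ber} all have this property. It imposes no symmetry on the metric.

Order the affine coordinates so that $\partial\phi/\partial\xi^0\ne0$. The leaves are then
\begin{equation}\label{leaves}
\xi^0=b(\phi,\xi^i)=b_0(\phi)+b_i(\phi)\xi^i ,\qquad b'\neq0,
\end{equation}
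where a prime means $\partial/\partial\phi$ at fixed $\xi^i$. Applying $\nabla_\mu\nabla_\nu$ and using $d(b')=b''d\phi+b_i'd\xi^i$, we find
\[
b'\nabla_\mu\nabla_\nu\phi+2\phi_{(\mu}\partial_{\nu)}b'-b''\phi_\mu\phi_\nu=0 .
\]
Therefore
\begin{equation}\label{W}
W_{\mu\nu}=\phi_{(\mu}\chi_{\nu)}+\psi\,\phi_\mu\phi_\nu,\qquad \chi=\sigma-2\ln|b'|,\qquad\psi=b''/b',
\end{equation}
and \eqref{master} becomes
\begin{equation}\label{red}
\phi R_{\mu\nu}-D_\mu D_\nu\phi+\phi_{(\mu}\chi_{\nu)}+\psi\,\phi_\mu\phi_\nu=\bar T_{\mu\nu}+Ug_{\mu\nu}.
\end{equation}

Now reverse the trace of \eqref{red} and take the divergence. The contributions are
\begin{align*}
D^\mu\!\left(\phi G_{\mu\nu}-D_\mu D_\nu\phi+\tfrac12g_{\mu\nu}\Box\phi+Ug_{\mu\nu}\right)&=(U'-\tfrac12R)\phi_\nu-\tfrac12\partial_\nu\Box\phi,\\
D^\mu\!\left(\phi_{(\mu}\chi_{\nu)}-\tfrac12g_{\mu\nu}\phi^\lambda\chi_\lambda\right)&=\tfrac12(\chi_\nu\Box\phi+\phi_\nu\Box\chi),\\
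D^\mu\!\left(\psi\phi_\mu\phi_\nu-\tfrac12g_{\mu\nu}\psi X\right)&=\phi_\nu D_\mu(\psi\phi^\mu)-\tfrac12X\psi_\nu .
\end{align*}
Matter conservation requires their sum to vanish, which reads
\begin{equation}\label{bianchi}
e^{\chi}\,d\!\left(e^{-\chi}\Box\phi\right)=-X\,d\psi-\left[R-2U'-\Box\chi-2D_\mu(\psi\phi^\mu)\right]d\phi .
\end{equation}
Near a point where $d\psi\wedge d\phi\ne0$, it follows that $e^{-\chi}\Box\phi$ is a function $c(\phi,\psi)$, and that
\begin{equation}\label{scal}
\Box\phi=c\,e^\chi,\qquad \Box\chi+2D_\mu(\psi\phi^\mu)=R-2U'+c_\phi e^\chi,\qquad X=-c_\psi e^\chi .
\end{equation}
If instead $d\psi\wedge d\phi=0$ near a point, then $\psi=\psi(\phi)$ there. We can set $\psi=0$ by adding $\int\psi\,d\phi$ to $\chi$, and \eqref{bianchi} gives the first two equations of \eqref{scal} with $c=c(\phi)$.

These systems are the Euler-Lagrange equations of $\frac12\int\mathcal L\sqrt{-g}\,d^4x+S_m$ with, in the cases without and with $\psi$,
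\begin{align}
\mathcal L_{\rm I}&=\phi R-2U(\phi)+\phi^\mu\chi_\mu+c(\phi)\,e^\chi,\label{LI}\\
\mathcal L_{\rm II}&=\phi R-2U(\phi)+\phi^\mu\chi_\mu+\psi X+c(\phi,\psi)\,e^\chi .\label{LII}
\end{align}
Indeed, varying $\chi$, $\phi$ and $\psi$ gives \eqref{scal}. Varying the metric gives
\begin{equation}\label{metric}
\phi G_{\mu\nu}-D_\mu D_\nu\phi+W_{\mu\nu}+g_{\mu\nu}\left(\Box\phi+U-\tfrac12W^\lambda{}_\lambda-\tfrac12ce^\chi\right)=T_{\mu\nu},
\end{equation}
with $W_{\mu\nu}$ as in \eqref{W}. This is equivalent to \eqref{red} once $\Box\phi=ce^\chi$.

The function $c$ has no counterpart in $F$. It appears on integration, as a constant does in transverse-diffeomorphism theories of non-metricity \cite{TDiff}. Our main result is that every choice of $c$ occurs.

We say that a solution of \eqref{LI} or \eqref{LII} \emph{lifts} on a region if some flat torsion-free connection makes the same metric and matter an exact $F(Q)$ solution there, with $-F_Q=\phi$. A \emph{comoving box} is a compact box in analytic coordinates with $x^0=\phi-{\rm const}$ and $g^{0i}=0$.

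\begin{theorem}
Let $F$ be any nonlinear model, and consider fields with timelike $d\phi$.
\begin{enumerate}
\item[(i)] Near each point of an open dense set, a smooth $F(Q)$ solution with affine leaves solves either \eqref{LI}, or \eqref{LII} with $d\psi\wedge d\phi\neq0$, for some $c$.
\item[(ii)] For every $c(\phi)$, every analytic solution of \eqref{LI} lifts on every comoving box.
\item[(iii)] For every $c(\phi,\psi)$, every analytic solution of \eqref{LII} lifts near every point where $d\psi\wedge d\phi\ne0$.
\end{enumerate}
\end{theorem}

Part (i) has just been proved, since the two cases above cover an open dense set. Part (ii) places no bound on the size of the box or of the inhomogeneities.

The condition in (iii) cannot be dropped. For any lift, \eqref{master} and \eqref{red} force $\nabla\nabla\phi$ to vanish on vectors tangent to the leaves, so the leaves are affine. The tensor $W_{\mu\nu}$ determines $d\chi+\psi\,d\phi$, and hence $d\psi\wedge d\phi$. On each leaf, $\psi$ therefore differs locally by a constant from $b''/b'$, a ratio of two affine functions. Such a ratio is constant if it has a critical point. In particular, no lift exists near an isolated critical point of $\psi$ on a leaf.

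\section{Construction of the Connection}\label{sec4}

To prove (ii) and (iii) we must prescribe $Q$ without disturbing $W_{\mu\nu}$. We shall fix two affine coordinates and the Jacobian, which together determine $W_{\mu\nu}$, and solve for the other two coordinates.

\begin{lemma}
Let $g$, $\sigma$, $q$ and $\zeta$ be analytic near a compact coordinate box $B\ni0$, with $g^{00}<0$, $g^{0i}=0$ and $\partial_3\zeta\ne0$. If $\partial_1\zeta=0$, there are analytic functions $\xi^1,\xi^2$ on $B$ such that $\xi=(x^0,\xi^1,\xi^2,\zeta)$ has Jacobian $e^\sigma\sqrt{-g}$ and non-metricity scalar $Q=q$. Without the assumption $\partial_1\zeta=0$, the same holds near $0$.
\end{lemma}

The proof occupies the next three steps.

\subsubsection{A shear of the affine coordinates}

Given affine coordinates $z^a$ and a constant $\lambda$, put $\xi^1=z^1+\lambda z^0z^2$ and $\xi^a=z^a$ for $a\ne1$. The Jacobian is unchanged. With $V^a=e^{-\sigma}\Box z^a$ we have
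\[
e^{-\sigma}\Box\xi^1=V^1+\lambda\left(z^2V^0+z^0V^2+2e^{-\sigma}\partial_\mu z^0\partial^\mu z^2\right),
\]
\[
\frac{\partial}{\partial\xi^0}=\frac{\partial}{\partial z^0}-\lambda z^2\frac{\partial}{\partial z^1},\qquad
\frac{\partial}{\partial\xi^2}=\frac{\partial}{\partial z^2}-\lambda z^0\frac{\partial}{\partial z^1}.
\]
In \eqref{Qdiv} the terms $\lambda z^2\,\partial V^0/\partial z^1$ and $\lambda z^0\,\partial V^2/\partial z^1$ cancel, and we obtain
\begin{equation}\label{shear}
Q[\xi]=Q[z]-2\lambda\,e^\sigma\frac{\partial}{\partial z^1}\left(e^{-\sigma}\partial_\mu z^0\partial^\mu z^2\right).
\end{equation}
For Cartesian coordinates on flat FLRW the last term vanishes, and the shear is one of the invisible frames of \cite{Ber}. We use it with large $\lambda$, so that a small change of $z^2$ produces any desired change of $Q$.

\subsubsection{Function spaces}

We use a majorant norm of the kind employed for analytic Cauchy and Goursat problems \cite{Lax}. Let $\delta(x)=\delta_0e^{-|x^0|-|x^1|}$, and let $\cA^0$ be the Banach space of smooth functions on $B$ with finite norm
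\[
\|u\|=\sup_{x\in B}\ \sup_{n\ge0}\ \sup_{|\alpha|=n}\frac{(n+1)^2\,\delta(x)^n}{n!}\,|\partial^\alpha u(x)| .
\]
Let $\cA^k$ consist of the functions whose derivatives up to order $k$ lie in $\cA^0$. The Leibniz rule and the bound
\[
\sum_{m=0}^n(m+1)^{-2}(n-m+1)^{-2}\le14\,(n+1)^{-2}
\]
give $\|uv\|\le14\|u\|\|v\|$. Hence each $\cA^k$ is a Banach algebra, up to rescaling the norm. By Cauchy's estimates, any finite list of functions analytic near $B$ lies in $\cA^2$ if $\delta_0$ is small. We choose $\delta_0$ in this way for all the given coefficients and reciprocals used below.

For $s=0,1$, let $I_s$ denote integration in $x^s$ from $x^s=0$. For $|\alpha|=n\geq1$,
\[
|\partial^\alpha I_su|\le M\|u\|\,\frac{(n-1)!}{n^2}\,\delta^{1-n},\qquad M=\max\left(1,\max_B\delta^{-1}\right).
\]
If $\alpha_s\ge1$, this holds because one derivative cancels the integral. If $\alpha_s=0$, it follows from $|I_s\delta^{-n}|\le\delta^{-n}/n$. Thus $I_s:\cA^0\to\cA^1$ is bounded. Since $\partial_sI_s=1$ and $I_s$ commutes with the other derivatives, $I_s:\cA^1\to\cA^2$ is bounded too.

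Write $\{u,v,w\}=\det\partial(u,v,w)/\partial(x^1,x^2,x^3)$. The operator $u\mapsto\{u,x^2,\zeta\}=\zeta_3\partial_1u-\zeta_1\partial_3u$ has the right inverse
\[
\cK=I_1\left(1-\frac{\zeta_1}{\zeta_3}\,\partial_3I_1\right)^{-1}\frac1{\zeta_3}.
\]
If $\zeta_1=0$, this is a bounded map $\cA^k\to\cA^{k+1}$ for $k=0,1$.

For the local statement, first arrange $\zeta_1(0)=0$ by a linear change of the $x^i$. Then dilate a small cube to $[-1,1]^4$ and take $\delta_0=1$. The resulting constant factor in $\xi^0$ is removed at the end by rescaling $\xi^0$ and $\xi^1$ inversely. As the cube shrinks, all coefficients come to lie in $\cA^2$ and $\zeta_1/\zeta_3\to0$ in $\cA^1$, while the norms of $\partial_3I_1$ stay fixed. The inverse in $\cK$ is then a convergent Neumann series on both $\cA^0$ and $\cA^1$.

\subsubsection{Solution of the nonlinear equations}

Put $j=e^\sigma\sqrt{-g}$ and $\gamma=e^{-\sigma}g^{00}$. For $(v,w)\in\cA^1\times\cA^0$ define $z=(x^0,z^1,z^2,\zeta)$ by
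\[
z^1=\cK v,\qquad z^2=x^2+I_0\left(\gamma^{-1}\cK w\right).
\]
Both functions lie in $\cA^2$. Consider the equations
\begin{align}
\Phi_1&\equiv\{z^1,z^2,\zeta\}-j=0,\label{P1}\\
\Phi_2&\equiv\{\cK w,z^2,\zeta\}-\varepsilon\sqrt{-g}\,\left(Q[z]-q\right)=0 .\label{P2}
\end{align}
By \eqref{QLL}, $Q[z]$ is a polynomial, with analytic coefficients, in $\partial z$, $\partial^2z$ and the reciprocal of the Jacobian $\{z^1,z^2,\zeta\}$. At $(v,w)=(j,0)$ this Jacobian equals $j$, which is invertible in $\cA^0$. Hence $\Phi=(\Phi_1,\Phi_2)$ is a smooth map into $\cA^1\times\cA^0$ near that point.

For $\varepsilon=0$ the point $(j,0)$ is a solution, and the derivative there is
\begin{equation}\label{lin}
\mathcal D(\hat v,\hat w)=\left(\hat v+\{\cK j,\,I_0(\gamma^{-1}\cK\hat w),\,\zeta\},\ \hat w\right).
\end{equation}
This operator is triangular and has a bounded inverse. The implicit function theorem gives a solution of \eqref{P1} and \eqref{P2} for every small $\varepsilon\ne0$.

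Now apply the shear with $\lambda=1/(2\varepsilon)$. By \eqref{P1} the Jacobian is $j$, and $\partial u/\partial z^1=\{u,z^2,\zeta\}/j$ for any $u$. Also $e^{-\sigma}\partial_\mu z^0\partial^\mu z^2=\gamma\,\partial_0z^2=\cK w$. Equations \eqref{shear} and \eqref{P2} give
\[
Q[\xi]=Q[z]-\frac{\{\cK w,z^2,\zeta\}}{\varepsilon\sqrt{-g}}=q .
\]
Elements of $\cA^0$ are analytic, so the Lemma is proved. \hfill$\square$

\subsubsection{Proof of parts (ii) and (iii)}

For (ii), apply the Lemma on the comoving box with $\zeta=x^3$, $\sigma=\chi$ and $q=-2U'(\phi)$. Since $\phi$ is an affine coordinate, $W_{\mu\nu}=\phi_{(\mu}\chi_{\nu)}$. Thus \eqref{red} is \eqref{master}, and $Q=-2U'(\phi)$ means $-F_Q=\phi$. The matter equations are unchanged, and the connection equation follows from conservation.

For (iii), choose a large constant $m$ and set
\[
r=\frac1{\psi+m},\qquad \xi^0=\phi-r,\qquad \xi^3=\tfrac12\phi^2-\phi r,\qquad\sigma=\chi-m\phi+2\ln r .
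\]
Near the given point, $d\xi^0=d\phi+r^2d\psi$ is timelike and $d\xi^0\wedge d\xi^3=r\,dr\wedge d\phi\ne0$. Take $x^0=\xi^0-{\rm const}$, with spatial coordinates constant along its gradient lines and ordered so that $\partial_3\xi^3\neq0$. The local form of the Lemma, with $\zeta=\xi^3$ and $q=-2U'(\phi)$, supplies $\xi^1$ and $\xi^2$.

The leaves are the hyperplanes $\xi^3=\phi\,\xi^0-\frac12\phi^2$. This is \eqref{leaves} with the labels $0$ and $3$ exchanged, and with $b'=-r$, $b''=-1$. By \eqref{W},
\[
W_{\mu\nu}=\phi_{(\mu}\partial_{\nu)}(\chi-m\phi)+(\psi+m)\phi_\mu\phi_\nu=\phi_{(\mu}\chi_{\nu)}+\psi\phi_\mu\phi_\nu ,
\]
and we conclude as before. \hfill$\square$

\section{Cosmological Consequences}\label{sec5}

\subsubsection{Accelerating inhomogeneous universes}

In terms of $\hat g=\phi g$, the theory \eqref{LI} is Einstein gravity coupled to two scalars. Their field-space metric is $\frac32\phi^{-2}d\phi^2-\phi^{-1}d\phi\,d\chi$, which is nondegenerate and indefinite. It is therefore a quintom theory.

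Call a barotropic fluid \emph{regular} if $p(\rho)$ is analytic, $\rho+p>0$ and $0<dp/d\rho\le1$. In vacuum or with a regular fluid, the usual wave-gauge reduction \cite{FR} gives wave equations for $(\hat g,\phi,\chi)$, coupled to the Euler equations when a fluid is present. This is a quasilinear symmetric hyperbolic system, whatever the field-space signature. We use two standard properties of such systems. On compact parts of the domain of dependence, solutions persist and vary continuously under small changes of the data in a high Sobolev norm \cite{Kato,FR}. Smooth solutions of an analytic system with analytic data are analytic there \cite{AM}.

The constraints can be solved explicitly. On a slice, take any metric $h_{ij}$, extrinsic curvature $K_{ij}=H(\mathbf x)h_{ij}$ with any function $H$, and a fluid at rest with any density $\rho(\mathbf x)$. Let $\phi$ and its normal derivative $\dot\phi\ne0$ be constant on the slice. The normal components of \eqref{metric} read
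\begin{equation}\label{constr}
\dot\phi\,\partial_i\chi=4\phi\,\partial_iH,\qquad
\phi\left(3H^2+\tfrac12{}^{(3)}\!R\right)+3H\dot\phi+\tfrac12\dot\phi\dot\chi+\tfrac12ce^\chi=\rho+U .
\end{equation}
The first gives $\chi=4\phi H/\dot\phi+{\rm const}$, and the second gives $\dot\chi$. Hence $h_{ij}$, $H$ and $\rho$ are all free.

Now prescribe an analytic FLRW history $a(t)$ on $[t_0,t_1]$, with $H>0$, curvature $k\in\{0,\pm1\}$ and analytic conserved matter $\rho,p$. For $\phi(t)$, $\chi(t)$ and $\psi=0$, equation \eqref{red} becomes
\begin{align}
H\dot\phi&=U(\phi)+\tfrac12(\rho-p)-\Theta\phi,\qquad \Theta=\dot H+3H^2+2k/a^2,\label{ode}\\
\dot\phi\dot\chi&=\ddot\phi+3\phi(\dot H+H^2)+\tfrac12(\rho+3p)-U .\label{ode2}
\end{align}
For $k=p=0$, equation \eqref{ode} is the reconstruction equation of \cite{Ber}.

\begin{corollary}
Suppose that \eqref{ode} has a solution with $\dot\phi\ne0$ on $[t_0,t_1]$, and fix a comoving box spanning this interval. Then the FLRW metric is an exact $F(Q)$ solution on the box. If the fluid is regular, all analytic $(h_{ij},H,\rho)$ sufficiently close to the FLRW values at $t_0$ are initial values of exact $F(Q)$ solutions that stay close to the FLRW metric and fluid throughout the box. On any given compact interval where $\ddot a>0$, these universes accelerate along every fluid line if the data are close enough.
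\end{corollary}

Here the data are given on a compact part of the slice large enough to determine the box, and closeness is in a high Sobolev norm.

\begin{proof}
Equation \eqref{ode2} defines $\chi$. By \eqref{bianchi} we obtain a solution of \eqref{LI} with the analytic function $c(\phi)=e^{-\chi}\Box\phi$, and part (ii) lifts it. Keep this $c$ and complete the perturbed data by \eqref{constr}. The perturbed solution exists on a slightly larger region, is analytic, and is close to the background with as many derivatives as needed. Its $d\phi$ is timelike and its comoving coordinates are close to the background ones, so part (ii) applies again. Finally, if $\theta$ is the fluid expansion, the acceleration condition $\dot\theta+\theta^2/3>0$ is open.
\end{proof}

Since $U''\ne0$, the right side of \eqref{ode} vanishes at $t_0$ for at most two values of $\phi$. The hypothesis therefore holds on a short interval for every nonlinear model and every history.

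It also holds on arbitrarily long intervals for the model
\begin{equation}\label{quad}
f(Q)=\kappa^2Q^2/8,
\end{equation}
which has no constant term. Let $\rho_{DE}$ and $p_{DE}$ be the dark energy density and pressure that General Relativity would infer from the history, and put
\[
s=\tfrac12(\rho_{DE}-p_{DE})=\Theta-\tfrac12(\rho-p).
\]
We claim that if $s>0$ and $\dot s\neq0$ on $[t_0,t_1]$, the hypothesis holds for all small $\kappa>0$.

To see this, write $\phi=1-\kappa y$. Then $U=y^2$, and \eqref{ode} is
\[
\kappa H\dot y=s-\kappa\Theta y-y^2 .
\]
Fix $Y>0$ with $Y^2>\max s$. For small $\kappa$ the right side is positive at $y=0$ and negative at $y=Y$, so solutions remain in $[0,Y]$ and $\phi>0$. At a zero of $\dot y$ we have $\kappa H\ddot y=\dot s-\kappa\dot\Theta y$, which has the sign of $\dot s$ for small $\kappa$. Start from $y=0$ if $\dot s>0$, and from $y=Y$ if $\dot s<0$. Then $\dot y$ begins with the sign of $\dot s$ and cannot have a first zero. This proves the claim.

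The claim covers positive dark energy with any constant $w<-1/3$, $w\neq-1$, and any $k$. In particular, \eqref{quad} realizes a true $w=-0.75$ history, together with its inhomogeneous neighbours.

\subsubsection{Horndeski theories and McVittie solutions}

Take $c=\psi+\omega(\phi)$ in \eqref{LII}. Then $\psi$ is a Lagrange multiplier, and \eqref{scal} gives $e^\chi=-X$ and $\psi=-\Box\phi/X-\omega$. Eliminating both fields leaves, up to a divergence,
\begin{equation}\label{horn}
\mathcal L=\phi R-2U(\phi)-\omega(\phi)X-\ln(-X)\,\Box\phi .
\end{equation}
This is a Horndeski theory \cite{Horn}. For $\omega=0$ it belongs to the extended cuscuton class, which has two propagating degrees of freedom when $d\phi$ is timelike \cite{cusc}. Part (iii) gives the following.

\begin{corollary}
For every $\omega(\phi)$, every analytic solution of \eqref{horn} is an exact $F(Q)$ solution near each point where $X<0$ and $d(\Box\phi/X)\wedge d\phi\ne0$.
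\end{corollary}

McVittie metrics are known to solve cuscuton and braiding theories \cite{McV}, which suggests an application. Let $a,\phi,\rho,\bar p$ be any analytic coincident-gauge flat cosmology with $H\dot\phi\ne0$, so that
\begin{equation}\label{coinc}
Q=6H^2,\qquad 3\phi H^2=\rho+U,\qquad 2\,\frac{d}{dt}(\phi H)=-(\rho+\bar p).
\end{equation}
For a mass $m_0>0$ and $0<y<1$, consider
\[
ds^2=-N^2dt^2+a^2(1+y)^4d\mathbf x^2,\qquad y=\frac{m_0}{2a|\mathbf x|},\qquad N=\frac{1-y}{1+y},
\]
with a comoving fluid of density $\rho(t)$ and pressure $p=-\rho+(\rho+\bar p)/N$. If $n$ is the unit normal to the slices, this metric has
\[
K_{ij}=Hh_{ij},\quad R_{nn}=-3\left(H^2+\dot H/N\right),\quad R_{ni}=0,\quad R_{ij}=\left(3H^2+\dot H/N\right)h_{ij}.
\]
The fluid is conserved, since $\dot\rho+3HN(\rho+p)=0$ and $\partial_ip=-(\rho+p)\partial_i\ln N$.

Put $u=\dot\phi/N$, $\chi=\ln u^2$ and $\psi=\Box\phi/u^2$, where $\Box\phi=-n(u)-3Hu$. The $(nn,ni,ij)$ components of $D_\mu D_\nu\phi$ are $(n(u),\partial_iu,-Huh_{ij})$. Those of $W_{\mu\nu}$ in \eqref{W} are $(n(u)-3Hu,\partial_iu,0)$. Equation \eqref{red} thus reduces to
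\[
3\phi H^2+\frac1N\frac{d}{dt}(\phi H)=\frac{\rho-p}2+U,\qquad
-3\phi H^2-\frac3N\frac{d}{dt}(\phi H)=\frac{\rho+3p}2-U,
\]
and both hold by \eqref{coinc}. Using $\dot N=\frac12H(1-N^2)$, we find
\[
\psi=-\frac{\ddot\phi}{\dot\phi^2}+\frac{H}{2\dot\phi}\left(\frac1N-7N\right),
\]
whose radial derivative never vanishes. By \eqref{bianchi} and part (iii), the McVittie metric is an exact solution of the given nonlinear model near every point with $0<y<1$. It has the evolving non-metricity scalar $Q=6H^2(t)$ and obeys the modified Friedmann equations \eqref{coinc}.

\subsubsection{Loss of determinism}

Because $c$ is not fixed by $F$, it can be changed during the evolution.

\begin{corollary}
Let $F$ be any nonlinear model and $\ell\ge2$ any integer. Near a point $P$, take any analytic $h_{ij}$ and $H(\mathbf x)$ with $H(P)\neq0$ and $dH(P)\ne0$. Then there are two vacuum $F(Q)$ solutions of class $C^\ell$ near $P$ that induce $h_{ij}$ and $K_{ij}=Hh_{ij}$ on a spacelike slice. Their metrics and connections coincide in its past, but their metrics are not related by any diffeomorphism fixing that past.
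\end{corollary}

\begin{proof}
Choose $\phi=\phi_0$, $\dot\phi=1$ and an analytic $c$, and complete the data by \eqref{constr}. The same data satisfy the constraints for $\tilde c=c+(\phi-\phi_0)^n$ with $n\geq2$. Write the two analytic solutions of \eqref{LI} in Gaussian coordinates $(t,\mathbf x)$ based on the slice, and let $\Delta$ denote their difference. Their Taylor coefficients in $t$ are determined recursively by the $ij$ part of \eqref{red} and by \eqref{scal}, with $R$ eliminated through the trace of \eqref{red}. Since $\tilde c'-c'=O(t^{n-1})$, the differences $\Delta g$, $\Delta\phi$ and $\Delta\chi$ are $O(t^{n+1})$.

The two metrics differ for $t>0$. Suppose instead that $\Delta g=0$. The equation $\Box\phi=ce^\chi$ then gives $\Delta\phi=O(t^{n+2})$ and $\Delta\ddot\phi=-e^\chi t^n+O(t^{n+1})$. Because $\partial_i\phi=O(t)$, the $ij$ part of \eqref{red} gives $K_{ij}\Delta\dot\phi=O(t^{n+2})$. This contradicts $H(P)\ne0$.

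It remains to find lifts that match to high order. Use for each solution its comoving coordinates with $x^0=\phi-\phi_0$, and take $\sigma=\chi$. By \eqref{constr}, $\gamma=e^{-\chi}X$ has a nonzero spatial gradient at $P$. We may therefore apply the local Lemma with $\zeta=\gamma$.

This choice removes the second time derivatives from \eqref{P2}. Indeed, $\partial_0^2z^A$, $A=1,2$, enters $L^\lambda{}_{\mu\nu}$ only through a term $E^\lambda\delta^0_\mu\delta^0_\nu$, where $E=(\partial_0^2z^A)\,\partial/\partial z^A$. We have $E^0=0$ and $L^0{}_{\mu\nu}=D_\mu D_\nu x^0$. By \eqref{QLL}, the contribution of this term to $Q[z]$, when \eqref{P1} holds, is
\[
g^{00}E(\sigma)-E(g^{00})=-e^\sigma E(\gamma)=0 .
\]
So we may delete all terms containing $\partial_0^2z^A$ from \eqref{P2}. This does not affect \eqref{lin}.

Use the same small cube and the same small $\varepsilon$ for both problems. Each solution is the limit of the iteration $(v,w)\mapsto(v,w)-\mathcal D^{-1}\Phi(v,w)$ starting from $(j,0)$. Given $J$, take $n$ so large that all coefficients of the two problems agree modulo $(x^0)^{J+1}$.

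Suppose the two $v$ agree modulo $(x^0)^{J+1}$ and the two $w$ modulo $(x^0)^J$. The operator $\cK$ acts only on spatial variables, and $I_0$ raises the order of vanishing by one. Hence the $z^A$ and $\Phi_1$ agree modulo $(x^0)^{J+1}$. The two $\Phi_2$ agree modulo $(x^0)^J$, because they contain at most one time derivative of $z^A$. By \eqref{lin}, the next iterates satisfy the same congruences, and so do the limits. The two sets of affine coordinates thus agree modulo $(x^0)^{J+1}$.

For $J\geq\ell+2$, join the past of the first lift to the future of the second. The result is a $C^\ell$ solution, which we compare with the first lift. An isometry fixing the past preserves Gaussian coordinates, and so would force $\Delta g=0$.
\end{proof}

\section{Conclusion}\label{sec6}

In this article we have studied cosmic acceleration in $f(Q)$ gravity for an arbitrary nonlinear $f$ and with no symmetry of the metric. The linear model of \cite{SDMS} contains one dark energy model, the cosmological constant. Each nonlinear model contains the two families \eqref{LI} and \eqref{LII}, in which $f$ fixes only the potential $U$. The quintom form of \cite{BPS} and the free expansion history of \cite{Ber} are homogeneous instances of this structure. Beyond them, we have obtained curved and inhomogeneous accelerating universes, a Horndeski sector with McVittie solutions, and non-unique evolution from inhomogeneous data.

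The results have definite limits. The lifts require analytic fields and are built on compact boxes, or locally for the second family. The connection depends on the region and may have large components, and we make no claim about a single connection on a complete spacetime or on closed spatial slices. Solutions without affine leaves, such as the third FLRW branch, are not covered. Nor do the results remove the ghost and strong coupling problems of \cite{ghost}, since general perturbations need not keep the leaves affine.

Within these limits the observational consequence is direct, because matter couples only to the metric. Any data from a comoving box that are fitted by an analytic solution of \eqref{LI}, for any $c$, are fitted exactly by the $f(Q)$ model with the same $U$. A test of $f$ therefore has to specify the connection as well, even when the data include inhomogeneities.

\end{document}
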